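\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Two-dimensional Floquet circuits]{Two-dimensional Floquet circuits: Linear growth of entanglement}
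\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study time-periodic quantum circuits on $\Z^2$, with a $q$-dimensional spin at each site, started from a product state. A generic circuit of this kind is expected to produce entanglement at a linear rate. Earlier proofs of linear growth need fresh randomness at each time step, an exactly solvable structure, or the limit $q\to\infty$ at fixed time. We show that for quenched Haar gates and every $q\ge3$, the entanglement entropy of a square of side $L$ at time $t$ is of order $L\min(t,L)$, with failure probability exponentially small in $L$ uniformly in $t$. For large fixed $q$ the same holds, from almost all basis states, for a typical translation invariant circuit and for all its small perturbations. We also obtain the result for the Floquet Clifford circuit on qubits, where Farshi, Richter, Toniolo, Pal and Masanes observed it numerically. The proofs bound each increment of the entropy using only the gates on one face of a light cone, where the problem becomes one of oriented percolation.
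\end{abstract}
\maketitle

\section{Introduction}
A basic prediction about chaotic quantum lattice systems is that, starting from a product state, the entanglement entropy of a region grows linearly in time until it is proportional to the volume \cite{KH,NRVH,ZN}. This is one of the main features separating them from many-body localized systems, where the growth is logarithmic \cite{BPM}. A linear upper bound follows from locality. The difficulty is the lower bound.

When the gates of a circuit are resampled at each time step, the mean purity can be computed and linear growth follows \cite{NVH,vK}. In a \emph{Floquet circuit} the same gates are applied again in every period. The purity at time $t$ is then a polynomial of degree of order $t$ in each gate, and this computation is no longer available. Chan, De Luca and Chalker \cite{CDC} introduced Floquet circuits with Haar distributed gates as a minimal model of many-body chaos, and computed their entanglement on a chain in the limit $q\to\infty$ of the local dimension, at fixed time. At finite $q$, linear growth is known for dual-unitary circuits and related solvable families \cite{BKP,PBCP,FKB,RRC,SGGH}, whose gates satisfy exact algebraic identities. Foligno and Bertini \cite{FB} treated generic pair-product states in dual-unitary circuits by adding noise in space and time. For generic local Hamiltonians, Huang \cite{Huang} proved a volume law at long times, with no rate of growth.

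The dimension of space matters. On a disordered chain, weak links are expected to make the growth sublinear at every finite $q$ \cite{NRH,CDC}, and random Floquet Clifford circuits localize \cite{F1}. On $\Z^2$, Farshi, Richter, Toniolo, Pal and Masanes \cite{F2} proved that in the Clifford model a local operator spreads at the speed of light with positive probability. They found linear growth and a volume law for the entanglement by simulation.

Here we prove linear growth, up to a volume law, on $\Z^2$ for (i) the Haar Floquet circuit with any $q\ge 3$; (ii) every circuit whose gates satisfy an explicit condition, which holds for most gates when $q$ is large; (iii) the qubit Clifford model of \cite{F2}. In (i), and for most gates in (ii), our rate is asymptotically the largest possible as $q\to\infty$. To our knowledge these are the first proofs of linear growth for generic Floquet circuits at fixed local dimension.

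\section{Setup, motivations and main results}
\subsection{Setting and notation}
Each site of $\Z^2$ carries the space $\mathbb C^q$, with basis $|k\rangle$, $k\in\Z_q$. \emph{Column $x$} is the set $\{x\}\times\Z$. For operators on finitely many sites, $\tau$ is the normalized trace and $\|O\|=\tau(O^\dagger O)^{1/2}$. The operator norm and the Hilbert--Schmidt norm of a linear map are written $\|\cdot\|_{\rm op}$ and $\|\cdot\|_{\rm HS}$.

A \emph{string} is a tensor product of the operators $|k\rangle\mapsto e^{2\pi i bk/q}|k+a\rangle$, $a,b\in\Z_q$, with finitely many factors different from the identity. Strings form an orthonormal basis. We write $\cT_e$ for the orthogonal projection onto the operators acting as the identity at the site $e$, and $\cD_A$ for the orthogonal projection onto those which are diagonal on all sites of $A$. The letters $c,C$ stand for positive absolute constants, not always the same ones.

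\subsubsection{The circuit}
A \emph{plaquette} is a set $\{x,x+1\}\times\{y,y+1\}$ with $x\equiv y \pmod 2$, and we call $x$ its abscissa. For $n\ge1$, \emph{layer $n$} consists of the plaquettes with $x\equiv n\pmod 2$. They tile $\Z^2$. A circuit assigns a gate in $U(q^4)$ to each plaquette of each layer, and $U_t$ applies layers $1,\dots,t$ in this order.

The circuit is \emph{Floquet} if the gate on a plaquette does not depend on the layer, so that the dynamics has period two. It is \emph{homogeneous} if all gates are equal. In the \emph{Haar Floquet circuit} the gates on distinct plaquettes are independent and Haar distributed. In the \emph{Clifford Floquet circuit} of \cite{F2}, $q=2$ and they are independent and uniform in the four-qubit Clifford group.

For a pure product state $\psi$ and a finite set $A$, let $S_A(t;\psi)$ be the von Neumann entropy of the restriction of $U_t\psi$ to $A$. It depends on finitely many gates and sites. A configuration $\xi\in\Z_q^{\Z^2}$ also denotes the corresponding product basis state.

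\subsection{Entanglement growth and open problems}
From now on $Q$ is a square of side $L\ge2$, and $t\ge2$. Put $R_t=Q$, and for $n=t,\dots,1$ let $R_{n-1}$ be the union of the plaquettes of layer $n$ contained in $R_n$. Set
\[
N=N(Q,t)=|Q\setminus R_0| .
\]
Each $R_n$ is a rectangle, possibly empty. The first step shortens each side by at most two, and each later step removes the boundary ring. Hence $(L-2t)_+^2\le|R_0|\le(L-2t+2)_+^2$, and
\begin{equation}\label{eq:N}
L\min(t,L)\le N\le 4L\min(t,L).
\end{equation}
For every circuit and every product state,
\begin{equation}\label{eq:upper}
S_Q(t;\psi)\le N\log q
\end{equation}
(see \eqref{eq:tele}). The prediction described in the introduction leads to two questions.
\begin{enumerate}
\item At fixed $q$, is \eqref{eq:upper} of the right order for Floquet circuits with quenched random gates?
\item Is it of the right order for an open set of homogeneous circuits?
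\end{enumerate}

\subsection{Main results}
Let $\mu=25^{1/3}=2.92\ldots$ Our first result answers the first question for Haar gates with $q\ge3$.

\begin{maintheorem}\label{thm:haar}
Consider the Haar Floquet circuit with $q\ge3$. For every product state $\psi$, all $L,t\ge2$ and all $\varepsilon>0$,
\[
\bbP\Bigl(S_Q(t;\psi)\le\bigl(\log(q/\mu)-\varepsilon\bigr)N\Bigr)\le Ce^{-\varepsilon L/4}.
\]
\end{maintheorem}

For the second question we need a condition on a single gate. A \emph{side} of a plaquette is one of its four pairs of adjacent sites.

\begin{definition}\label{def:spread}
A gate $g$ on a plaquette $z$ is \emph{$\delta$-spreading} if the following holds for each side, with opposite side $\{e,e'\}$. For every traceless operator $O$ supported on that side with $\|O\|=1$, the operator $O'=g^\dagger Og$ satisfies
\[
\|\cT_eO'\|\le\delta,\qquad \|\cT_{e'}O'\|\le\delta,\qquad
\|\cT_e\cT_{e'}O'\|\le\delta^2,\qquad\|\cD_zO'\|\le\delta^2 .
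\]
\end{definition}

\begin{maintheorem}\label{thm:det}
Let $1/q\le\delta<1/(3\sqrt q)$ and $s=-\log(9q\delta^2)>0$. Fix any circuit all of whose gates are $\delta$-spreading, and let $\xi$ have independent uniform coordinates. For all $L,t\ge2$ and $\varepsilon>0$,
\begin{equation}\label{eq:det}
\bbP\bigl(S_Q(t;\xi)\le(s-\varepsilon)N\bigr)\le Cq^2e^{-\varepsilon L/4}.
\end{equation}
\end{maintheorem}

\begin{corollary}\label{cor:hom}
For all large $q$ there is a set of gates $g$ of Haar measure at least $1-C/\sqrt{\log q}$ with the following property. The homogeneous circuit with gate $g$, and every circuit whose gates are within $q^{-2}$ of $g$ in operator norm, satisfies \eqref{eq:det} with
\[
s=\log q-2\log\log q-\log 36 .
\]
\end{corollary}

Finally we settle the first question for the model of \cite{F2}.

\begin{maintheorem}\label{thm:cliff}
Consider the Clifford Floquet circuit, and let $\psi$ be a product of single-qubit stabilizer states. For all $L,t\ge2$,
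\[
\bbP\bigl(S_Q(t;\psi)\le cL\min(t,L)\bigr)\le Ce^{-cL}.
\]
\end{maintheorem}

\begin{remark}
There is no upper restriction on $t$. Thus the theorems give linear growth for $t\le L$ and a volume law at each later time. By a union bound, the estimates hold simultaneously for a number of times that is exponential in $L$.
\end{remark}

\begin{remark}
We do not treat Haar gates with $q=2$, for which the contour sum in Section \ref{sec:haar} diverges. We also do not identify the exact growth rate at fixed $q$. In Theorem \ref{thm:haar} the ratio between our lower bound and \eqref{eq:upper} is $1-\log\mu/\log q$, up to $\varepsilon$.
\end{remark}

\section{Main ideas and organization of the article}
We remove the sides of $Q$ one at a time while undoing the layers of the circuit. This writes $S_Q(t)$ as a sum of conditional entropies, each of a segment $K$ given a set lying on one side of it, say its left. We then condition on more: a purification of everything that enters the right face of the backward light cone of $K$. This can only lower the conditional entropy, and it makes all gates off that face irrelevant. The face meets each plaquette at most once, so periodicity in time no longer plays a role.

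What remains is a sum, over all strings on $K$, of the weight with which the string fails to travel along the face at the speed of light. A failure is witnessed by a contour crossing the face. For Haar gates we bound the probability of a contour. For fixed gates we bound its amplitude. For qubits the contour sum is too large, and we use the linearity of Clifford dynamics instead. There the entropy is bounded below by the rank of a block triangular matrix, and each diagonal block is controlled by two light-speed fronts moving towards each other.

Several ingredients are known. The Markov chain for the weights of strings is from \cite{NVH,vK}, and its relation to directed percolation on the light cone appears in \cite{NVH}. The observation that quenched disorder looks annealed on the boundary of the light cone is due to \cite{F2}. The contours are the usual ones of oriented percolation \cite{Durrett}. Estimating the rank of a random linear evolution from the motion of individual vectors is a technique of Peres and Sly \cite{PS}, which Ganguly and Martinelli \cite{GM} applied block by block. The Gaussian comparison in the appendix follows Pisier \cite{Pisier}.

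Section \ref{sec:prelim} contains the entropy inequality and the contours. Theorems \ref{thm:haar}, \ref{thm:det} and \ref{thm:cliff} are proved in Sections \ref{sec:haar}, \ref{sec:det} and \ref{sec:cliff}. Two auxiliary estimates are deferred to the appendix.

\section{Preliminary results}\label{sec:prelim}
\subsection{Peeling a square}
Layer $n$ acts unitarily on $R_{n-1}$, so $S_{R_{n-1}}(n)=S_{R_{n-1}}(n-1)$. Since $S_{R_0}(0)=0$,
\[
S_Q(t)=\sum_{n=1}^t\bigl[S_{R_n}(n)-S_{R_{n-1}}(n)\bigr].
\]
One passes from $R_n$ to $R_{n-1}$ by removing at most four segments in turn. Each of them is a side $K$ of the current rectangle along which the plaquettes of layer $n$ stick out. Let $W$ be the rest of the current rectangle. After a rotation about the centre of a plaquette, which preserves each layer, we have for some $b$
\begin{equation}\label{eq:position}
K\subset\{b\}\times\Z,\qquad b\equiv n \pmod 2,\qquad W\subset\{x<b\}.
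\end{equation}
Define the \emph{deficit} of this step by
\[
\Delta=|K|\log q-S_{K\cup W}(n)+S_W(n).
\]
It is nonnegative by subadditivity. Let $K_1,\dots,K_m$ be all the nonempty removed segments and $\Delta_1,\dots,\Delta_m$ their deficits. At most $\min(t,L)$ of the sets $R_1,\dots,R_t$ are nonempty. Together with \eqref{eq:N} this gives
\begin{equation}\label{eq:tele}
N\log q-S_Q(t)=\sum_{i=1}^m\Delta_i,\qquad\sum_{i=1}^m|K_i|=N,\qquad \frac Nm\ge\frac L4 .
\end{equation}

\subsection{The entropy of one side}
Fix $n,b,K,W$ as in \eqref{eq:position}. For $0\le j\le n-1$ let $V_j$ be the product of the gates of layer $n-j$ with abscissa $b+j$, and let $V=V_0V_1\cdots V_{n-1}$. Let $\cD=\cD_G$, where $G$ is the union of columns $b+n-1$ and $b+n$. Define
\begin{equation}\label{eq:Z}
Z(K)=\sum_{P}\bigl\|\cD(V^\dagger PV)\bigr\|^2,
\end{equation}
where $P$ ranges over the $q^{2|K|}$ strings supported in $K$. Only finitely many gates affect each term.

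\begin{proposition}\label{prop:side}
For every fixed circuit, if the initial state $\xi$ has independent uniform coordinates, then $\E_\xi\, e^{\Delta}\le Z(K)$.
\end{proposition}

\begin{proof}
For density matrices with $\operatorname{supp}\rho\subset\operatorname{supp}\sigma$, put $\Gamma(\rho\|\sigma)=\tr\bigl[(\sigma^{-1/4}\rho\,\sigma^{-1/4})^2\bigr]$. This is the exponential of the sandwiched R\'enyi divergence of order two. It does not increase when a quantum channel is applied to both arguments, and $\log\Gamma$ is at least the relative entropy \cite{ML}. We write $\pi$ for maximally mixed states.

Keep only the gates and sites in the backward light cone of $K\cup W$ at time $n$, and restrict $V$ and $G$ accordingly. The remaining gates of layer $n-j$ have abscissa at most $b+j$. Those not in $V_j$ act on columns $\le b+j-1$, so they commute with $V_i$ for all $i\ge j$. The circuit therefore equals $VU'$, where $U'$ acts on the set $F$ of sites in columns $\le b+n-2$. Let $M=F\cap\{x\ge b\}$. Then $V$ acts on $M\cup G$, and $W\subset F\setminus M$.

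Prepare $F$ in the standard maximally entangled state $\Phi$ with a copy $\bar F$. Prepare $G$ in a uniform basis state, recorded in a classical register $\bar G$. Now apply $V$ alone. Let $\sigma$ be the resulting state of $K$ and of $B=(F\setminus M)\bar F\bar G$. It is the tensor product of $\sigma_{K\bar M\bar G}$ with a pure state of $F\setminus M$ and its copy. Moreover $\sigma_{\bar M\bar G}$ is maximally mixed. Hence
\[
\Gamma(\sigma\|\pi_K\otimes\sigma_B)=\Gamma(\sigma_{K\bar M\bar G}\|\pi)=\sum_{P,O}\bigl|\tr\bigl[\sigma\,(P\otimes O)\bigr]\bigr|^2,
\]
where $P$ and $O$ range over the strings on $K$ and on $\bar M\bar G$. The trace vanishes unless $O$ is diagonal on $\bar G$. In that case it equals $\tau(V^\dagger PV\,O^{\top})$, with $O^\top$ regarded as an operator on $M\cup G$. So the sum is $Z(K)$.

Next apply the following channel to $B$: act by $(U')^\top$ on $\bar F$, measure $\bar F$ in the standard basis, and discard $F\setminus(M\cup W)$. Operations on $\bar F$ commute with $V$, and $(1\otimes (U')^\top)\Phi=(U'\otimes1)\Phi$. Thus $\sigma$ is mapped to $\E_\xi\bigl[\rho^\xi_{KW}\otimes|\xi\rangle\langle\xi|\bigr]$, where $\rho^\xi$ is the state $VU'\xi$. By monotonicity,
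\[
Z(K)\ge\E_\xi\,\Gamma\bigl(\rho^\xi_{KW}\,\big\|\,\pi_K\otimes\rho^\xi_W\bigr).
\]
The relative entropy of the pair on the right is exactly $\Delta$, which completes the proof.
\end{proof}

\begin{corollary}\label{cor:reduce}
Consider a possibly random circuit, and an independent $\xi$ with independent uniform coordinates. Suppose that $\E Z(K)\le A\lambda^{|K|}$ for all $n$ and all segments $K$ as in \eqref{eq:position}, for the circuit and for its rotations. Then
\[
\bbP\Bigl(S_Q(t;\xi)\le\bigl(\log(q/\lambda)-\varepsilon\bigr)N\Bigr)\le Ae^{-\varepsilon L/4}.
\]
\end{corollary}

\begin{proof}
By \eqref{eq:tele}, H\"older's inequality and Proposition \ref{prop:side},
\[
\E\exp\Bigl(\frac{N\log q-S_Q(t;\xi)}m\Bigr)\le\prod_{i=1}^m\bigl(\E e^{\Delta_i}\bigr)^{1/m}\le A\lambda^{N/m}.
\]
Markov's inequality bounds the probability by $Ae^{-\varepsilon N/m}\le Ae^{-\varepsilon L/4}$.
\end{proof}

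\subsection{Histories and contours}\label{sec:contours}
Keep $n,b,K$ as above. For $j\in\Z$, call the plaquettes of abscissa $b+j$ the \emph{vertices of level $j$}. Call each site of column $b+j$ a \emph{bond of level $j$}. Its tail is the vertex of level $j-1$ containing it, and its head is the vertex of level $j$ containing it. Drawing vertices at the centres of the plaquettes gives the oriented diagonal square lattice. The \emph{height} of a point is its second coordinate.

The tails of the bonds of $K$ are consecutive vertices of level $-1$, which we call \emph{sources}. Their outgoing bonds form a segment $K^+\supset K$ of length $\ell\le|K|+2$. Clearly $Z(K)\le Z(K^+)$.

A \emph{history} is a sequence $\zeta=(\zeta_0,\dots,\zeta_{n-1})$, where $\zeta_j$ is a finite set of bonds of level $j$. A vertex is \emph{active} if it is a source or the head of a bond of $\zeta$. In particular no vertex of level $n$ is active. The history is \emph{admissible} if the tail of each of its bonds is active.

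For an admissible history, let $\cC$ consist of the active vertices and of the vertices of level $-2$ adjacent to two sources. This set is finite and connected. The bonds joining $\cC$ to the infinite component of its complement form a minimal cut, so they are dual to a simple cycle.

The bonds of negative level in this cut do not depend on $\zeta$. They are dual to a fixed arc, which joins the two dual vertices of level $-1$ lying just below and just above the sources. The rest of the cycle is a self-avoiding dual path $\gamma$ from the lower of these two points to the upper one. We call $\gamma$ the \emph{contour} of $\zeta$. A bond is \emph{blocked} by $\gamma$ if it is crossed by a step that increases the height.

\begin{lemma}\label{lem:contour}
Let $\gamma$ be the contour of some admissible history.
\begin{enumerate}
\item Its length satisfies $|\gamma|\ge\ell$, and it blocks $(|\gamma|+\ell)/2$ bonds, all with levels in $\{0,\dots,n\}$. In any admissible history with contour $\gamma$, a blocked bond has an active tail and an inactive head.
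\item An admissible history has contour $\gamma$ if and only if all vertices outside the cycle are inactive and the inner endpoint of every bond crossed by $\gamma$ is active.
\item There are at most $C\mu^k$ contours of length $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each step changes the height by $\pm1$, and the total change is $\ell$. This gives the count in (1). The inside of the cycle is on the left of $\gamma$. For an upward step, the endpoint of the crossed bond lying on the left is the one of smaller level. So the tail belongs to $\cC$ and the head does not. The tail has level at least $-1$, hence it is active. This proves (1).

The conditions in (2) are necessary by construction. If they hold, the set of vertices outside the cycle is connected, infinite and disjoint from $\cC$, and all its neighbours belong to $\cC$. So it is the infinite component of the complement of $\cC$.

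For (3), a given step has $27$ non-backtracking continuations of length three, and two of them close a square. So there are at most $4\cdot25^{\lceil (k-1)/3\rceil}$ self-avoiding paths of length $k$ from a given point.
\end{proof}

\section{Proof of Theorem \ref{thm:haar}}\label{sec:haar}
Any two product states differ by a product $u$ of single-site unitaries. Replacing every gate $g$ by $u^\dagger gu$ preserves the law of the Floquet circuit, and applying $u$ at the end does not change entropies. Hence the law of $S_Q(t;\psi)$ does not depend on $\psi$, and we may replace $\psi$ by a uniform $\xi$. The law of the circuit is also invariant under rotations. By Corollary \ref{cor:reduce}, the theorem follows from the next lemma.

\begin{lemma}
For the Haar Floquet circuit with $q\ge3$, $\E Z(K)\le C\mu^{|K|}$, uniformly in $n$.
\end{lemma}

\begin{proof}
The gates of $V$ sit on distinct plaquettes, so they are independent. Conjugation by $U(q^4)$ fixes the identity and acts irreducibly on the traceless matrices. By Schur's lemma, averaging over one gate spreads the squared coefficients of an operator uniformly over the $q^8-1$ non-identity strings of the plaquette, separately for each string on the other sites.

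Consequently, the expected squared coefficients follow a Markov chain $P_0,\dots,P_n$ on strings. We take $P_0$ uniform among the strings supported in $K^+$. To obtain $P_{j+1}$, on each vertex of level $j$ where $P_j$ is not the identity we replace it by an independent uniform non-identity string. Then
\[
\E Z(K^+)=q^{2\ell}\,\bbP\bigl(P_n\text{ is diagonal on }G\bigr).
\]
The string $P_j$ is supported in columns $b,\dots,b+j$. Let $\zeta_j$ be its support in column $b+j$. This defines an admissible history, whose active vertices of level $j\ge0$ are exactly those resampled at step $j$.

Fix a contour $\gamma$. Suppose that $\zeta$ has contour $\gamma$ and that $P_n$ is diagonal on $G$. By Lemma \ref{lem:contour}(1), all of the following occur.
\begin{itemize}
\item $P_0$ is the identity on every blocked bond of level $0$. These events are independent, each of probability $q^{-2}$.
\item Each vertex of level $0\le j\le n-2$ with $r\in\{1,2\}$ blocked outgoing bonds is active, and its new string is the identity on those bonds. Given the past, this has probability at most $(q^{8-2r}-1)/(q^8-1)\le q^{-2r}$.
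\item Each vertex of level $n-1$ with a blocked outgoing bond is active, and its new string is diagonal. Given the past, this has probability at most $(q^4-1)/(q^8-1)\le q^{-4}$.
\end{itemize}
Vertices of one level are resampled independently. So each blocked bond costs a factor $q^{-2}$, and the event has probability at most $q^{-|\gamma|-\ell}$. Since $\mu<3\le q$, Lemma \ref{lem:contour}(3) gives
\[
\E Z(K^+)\le Cq^{\ell}\sum_{k\ge\ell}(\mu/q)^k\le C\mu^\ell .
\]
As $\ell\le|K|+2$, the lemma follows.
\end{proof}

\section{Spreading gates and the proof of Theorem \ref{thm:det}}\label{sec:det}
For fixed gates, different histories interfere. We use instead the fact that having a given contour is a separate condition at each level.

\begin{lemma}\label{lem:amp}
Under the assumptions of Theorem \ref{thm:det}, $Z(K)\le Cq^2(3q\delta)^{2|K|}$.
\end{lemma}

\begin{lemma}\label{lem:generic}
For large $q$, a Haar gate is $(q^{-1}\log q)$-spreading with probability at least $1-C/\sqrt{\log q}$.
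\end{lemma}

\subsection{Proof of Theorem \ref{thm:det} and Corollary \ref{cor:hom}}
Definition \ref{def:spread} is invariant under rotations. So the theorem follows from Lemma \ref{lem:amp} and Corollary \ref{cor:reduce} with $\lambda=9q^2\delta^2$.

For the corollary, let $g$ be $\delta$-spreading with $\delta=q^{-1}\log q$, and let $\|g'-g\|_{\rm op}\le q^{-2}$. If $\|O\|=1$, then $\|g'^\dagger Og'-g^\dagger Og\|\le2q^{-2}\le\delta^2$. Hence $g'$ is $2\delta$-spreading. Now apply the theorem with $2\delta$, together with Lemma \ref{lem:generic}, which is proved in the appendix. \qed

\subsection{Proof of Lemma \ref{lem:amp}}
Let $\cH_0$ be the span of the strings supported in $K^+$. For $j\ge1$ let $\cH_j$ be the Hilbert space spanned by the strings supported in columns $b,\dots,b+j$. Let $A_j:\cH_j\to\cH_{j+1}$ be the isometry $O\mapsto V_j^\dagger OV_j$. Then
\[
Z(K^+)^{1/2}=\|\cD A_{n-1}\cdots A_0\|_{\rm HS}.
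\]
Before each $A_j$, insert the decomposition of $\cH_j$ according to the support $\zeta_j$ of a string in column $b+j$. This expands the product as a sum over histories. Conjugation fixes the identity, so inadmissible histories contribute zero.

Fix a contour $\gamma$. The conditions of Lemma \ref{lem:contour}(2) on the vertices of level $j\in\{0,\dots,n-1\}$ depend only on $\zeta_j$, and at the other levels they hold automatically. Let $\Pi_j$ be the orthogonal projection of $\cH_j$ onto the strings satisfying the conditions at level $j$. Grouping histories by their contour gives
\[
\cD A_{n-1}\cdots A_0=\sum_\gamma T_\gamma,\qquad
T_\gamma=(\cD A_{n-1}\Pi_{n-1})(\Pi_{n-1}A_{n-2}\Pi_{n-2})\cdots(\Pi_1A_0\Pi_0)\,\Pi_0 .
\]

Let $r_j$ be the number of bonds of level $j$ blocked by $\gamma$. The map $A_j$ is the tensor product of the identity on the columns $<b+j$ and of one isometry for each vertex of level $j$. That isometry sends operators on the left side of the plaquette to operators on the whole plaquette.

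By Lemma \ref{lem:contour}(1), the range of $\Pi_j$ lies in the traceless subspace of this tensor factor whenever the vertex has a blocked outgoing bond. Also, for $j\le n-2$, the range of $\Pi_{j+1}$ lies in the range of $\cT_e$ for every blocked bond $e$ of level $j+1$. The operator norm is multiplicative under tensor products, so Definition \ref{def:spread} yields
\[
\|\Pi_{j+1}A_j\Pi_j\|_{\rm op}\le\delta^{r_{j+1}}\quad(j\le n-2),\qquad
\|\cD A_{n-1}\Pi_{n-1}\|_{\rm op}\le\delta^{r_n}.
\]
Finally, $\Pi_0$ has rank at most $q^{2(\ell-r_0)}$. As $\delta\ge1/q$, this gives $\|\Pi_0\|_{\rm HS}\le q^\ell\delta^{r_0}$. Therefore
\[
\|T_\gamma\|_{\rm HS}\le q^\ell\delta^{(|\gamma|+\ell)/2}.
\]
The assumptions give $\delta^2<1/(9q)\le\delta/9$, so $\mu\sqrt\delta<\mu/3<1$. By the triangle inequality,
\[
Z(K^+)^{1/2}\le Cq^\ell\delta^{\ell/2}\sum_{k\ge\ell}(\mu\sqrt\delta)^k\le C(3q\delta)^\ell .
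\]
Since $\ell\le|K|+2$ and $1\le(3q\delta)^2\le q$, the lemma follows. \qed

\section{Ranks and the proof of Theorem \ref{thm:cliff}}\label{sec:cliff}
In this section $q=2$. Strings modulo phases form the vector space $\cV=\bigoplus_{e\in\Z^2}\mathbb F_2^2$, and commutation defines a symplectic form $\omega$ on it. Write $\cV_A$ for the vectors supported in $A$. The map $P\mapsto U_t^\dagger PU_t$ induces a symplectic map $\cU$ of $\cV$. Each gate induces a uniform element of $\mathrm{Sp}_8(\mathbb F_2)$. Put $E=\cU\cV_Q$.

A product stabilizer state determines a nonzero vector $\lambda_e\in\cV_{\{e\}}$ at each site. Let $\Lambda$ be the span of these vectors. By the entropy formula for stabilizer states \cite{Fattal}, $S_Q(t)=h(\Lambda)\log2$, where
\[
h(\Lambda)=|Q|-\dim(E\cap\Lambda).
\]
As in Section \ref{sec:haar}, conjugation by single-qubit Clifford gates shows that the law of $h(\Lambda)$ does not depend on $\Lambda$. We may therefore take the $\lambda_e$ independent, uniform, and independent of the circuit.

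Let $J$ be the coordinate projection of $\cV$ onto the odd columns, and define the bilinear form
\[
\beta(u,u')=\omega(J\cU u,\,\cU u'),\qquad u\in\cV_Q,\quad u'\in\cV_{Q^c}.
\]
The theorem rests on two lemmas.

\begin{lemma}\label{lem:four}
For every Clifford circuit, $\E_\Lambda h(\Lambda)\ge\frac14\rank\beta$.
\end{lemma}

\begin{lemma}\label{lem:rank}
With probability at least $1-Ce^{-cL}$, $\rank\beta\ge cL\min(t,L)$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:cliff}}
Fix a circuit for which the conclusion of Lemma \ref{lem:rank} holds. By Lemma \ref{lem:four}, $\E_\Lambda h\ge cL\min(t,L)$. It remains to show that $h\ge\frac12\E_\Lambda h$ with probability at least $1-e^{-cL}$.

Since $\Lambda$ is its own $\omega$-orthogonal complement, $h+|Q|$ is the rank of the family of independent random functionals $\omega(\cdot,\lambda_e)$ on $E$. In particular, changing one $\lambda_e$ changes $h$ by at most one.

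Suppose first that $t\le L$. If $e$ is at $\ell^\infty$-distance more than $t$ from $Q$, its functional vanishes on $E$. If it is at distance more than $t$ from $Q^c$, then $\cV_{\{e\}}\subset E$. In both cases $h$ does not depend on $\lambda_e$. So $h$ depends on at most $CLt$ variables, and the bounded differences inequality bounds the failure probability by $e^{-cLt}$.

Suppose now that $t>L$. The rank $Y$ of finitely many independent random vectors is a self-bounding function, so $\bbP(Y\le\E Y-x)\le\exp(-x^2/(2\E Y))$ \cite[Theorem 6.12]{BLM}. Here $Y=h+|Q|\le2L^2$ and $x\ge cL^2$, which gives $e^{-cL^2}$. \qed

\subsection{Ranks: proofs}
\begin{proof}[Proof of Lemma \ref{lem:four}]
At each site choose independently a uniform ordered pair $(\lambda_e,\lambda_e')$ of distinct nonzero vectors. Their spans satisfy $\cV=\Lambda\oplus\Lambda'$. Let $p$ be the projection onto $\Lambda$ along $\Lambda'$.

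If $\cU u\in(E\cap\Lambda)\oplus(E\cap\Lambda')$, then $p\,\cU u\in E$, and $E$ is $\omega$-orthogonal to $\cU\cV_{Q^c}$. So the form $\omega(p\,\cU u,\cU u')$ on $\cV_Q\times\cV_{Q^c}$ has rank at most
\[
2|Q|-\dim(E\cap\Lambda)-\dim(E\cap\Lambda')=h(\Lambda)+h(\Lambda').
\]
Define $\tilde\Lambda,\tilde\Lambda',\tilde p$ in the same way after exchanging $\lambda_e$ and $\lambda'_e$ in the odd columns. Then $\tilde p=p$ on even columns and $\tilde p=1-p$ on odd ones. In characteristic two this means $p+\tilde p=J$. Hence
\[
\rank\beta\le h(\Lambda)+h(\Lambda')+h(\tilde\Lambda)+h(\tilde\Lambda'),
\]
and the four terms have the same law.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rank}]
Write $Q=\{b_0-L+1,\dots,b_0\}\times I$. Consider the integers $b\equiv t\pmod2$ with $b_0-\min(L,2t-1)<b\le b_0$. There are at least $\min(t,L)/3$ of them. For each one put
\[
K_b=\{b\}\times I\subset Q,\qquad K_b'=\{b+2t-1\}\times I\subset Q^c .
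\]
Vectors in $\cU\cV_{K_b}$ are supported in columns $\le b+t$, and vectors in $\cU\cV_{K'_{a}}$ in columns $\ge a+t-1$. So $\beta$ vanishes on $\cV_{K_b}\times\cV_{K'_a}$ when $a\ge b+2$. The corresponding submatrix of $\beta$ is block triangular, whence
\[
\rank\beta\ge\sum_br_b,
\]
where $r_b$ is the rank of $\beta$ on $\cV_{K_b}\times\cV_{K_b'}$. By Markov's inequality and a union bound over $b$, it suffices to prove
\begin{equation}\label{eq:block}
\E\,2^{-r_b}\le Ce^{-cL}.
\end{equation}

Let $u\in\cV_{K_b}$ and $u'\in\cV_{K'_b}$ be independent and uniform. Then $\E\,2^{-r_b}=\E(-1)^{\beta(u,u')}$. The map $\cU$ applies the layers in the order $t,\dots,1$. Apply all of them but the last to $u$ and $u'$. For a plaquette $z$ of the odd abscissa $b+t-1$, let $v_z$ and $v_z'$ be the restrictions of the two results to $z$.

The vectors $v_z$ are supported in column $b+t-1$, and they depend only on $u$ and the gates with abscissas $b,\dots,b+t-2$. The vectors $v'_z$ are supported in column $b+t$, and they depend only on $u'$ and the gates with abscissas $b+t,\dots,b+2t-2$. Thus the three families $(v_z)$, $(v'_z)$ and $(g_z)$ are independent, where $g_z$ is the symplectic map of the gate on $z$. The supports of $\cU u$ and $\cU u'$ meet only in these plaquettes, so
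\[
\beta(u,u')=\sum_z\omega(Jg_zv_z,\,g_zv_z').
\]

Let $\cX=\{z:v_z\ne0\}$ and $\cX'=\{z:v_z'\neq0\}$. These sets are independent, and by reflection they have the same law. For $z\in\cX\cap\cX'$, Witt's theorem shows that $(g_zv_z,g_zv_z')$ is uniform among the pairs of distinct, nonzero, $\omega$-orthogonal vectors of $\cV_z$. The term indexed by $z$ takes both values on such pairs. Indeed, if site $1$ is in the odd column and site $2$ in the even one, the Pauli pairs $(X_1,X_2)$ and $(X_1X_2,Z_1Z_2)$ give $0$ and $1$. So there is an absolute $\kappa\in(0,1)$ with
\begin{equation}\label{eq:kappa}
\E\,2^{-r_b}\le\E\,\kappa^{|\cX\cap\cX'|}.
\end{equation}

Let $B_0$ be the set of plaquettes of abscissa $b+t-1$ with height in the middle third of $I$. In the appendix we show that, uniformly in $t$,
\begin{equation}\label{eq:miss}
\bbP(\cX\cap B=\emptyset)\le Ce^{-c|B|}\qquad\text{for all }B\subset B_0.
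\end{equation}
Given $\theta\in(0,1)$, apply \eqref{eq:miss} to the random subset of $B$ that keeps each element independently with probability $1-\theta$. This gives
\[
\E\,\theta^{|\cX\cap B|}\le Cf(\theta)^{|B|},\qquad f(\theta)=\theta+(1-\theta)e^{-c}<1 .
\]
Use this first with $B=\cX'\cap B_0$, conditionally on $\cX'$, and then for $\cX'$ with $B=B_0$. The right side of \eqref{eq:kappa} is then at most $Cf(f(\kappa))^{|B_0|}$. Since $|B_0|\ge L/6-2$, \eqref{eq:block} follows.
\end{proof}

\appendix
\section{}
\subsection{Proof of Lemma \ref{lem:generic}}
Let $d=q^4$. Fix a side of the plaquette and one of the projections $\Pi$ in Definition \ref{def:spread}. The range of $\Pi$ is spanned by $k$ strings, where $k=q^6$ for $\cT_e$ and $\cT_{e'}$, and $k=q^4$ for the other two. For $d\times d$ matrices $X,Y$, let $T_{X,Y}$ be the map $O\mapsto\Pi(X^\dagger OY)$ on the traceless operators supported on the chosen side. We claim that
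\begin{equation}\label{eq:norm}
\E\|T_{g,g}\|_{\rm op}\le C\sqrt{k\log q}\,/d .
\end{equation}
The right side is $C\sqrt{\log q}/q$ in the first case and $C\sqrt{\log q}/q^2$ in the second. So the lemma follows from \eqref{eq:norm}, Markov's inequality and a union bound over the sixteen conditions.

Let $Y,Y'$ be independent $d\times d$ matrices with independent centred complex Gaussian entries of variance $1/d$. We have $Y=Hg$, where $H=(YY^\dagger)^{1/2}$ has a conjugation invariant law and $g$ is Haar and independent of $H$. By Schur's lemma, the map $O\mapsto\E[HOH]$ acts as a scalar $\alpha$ on the traceless matrices. It fixes the identity and has trace $\E(\tr H)^2$. Since $\E\tau(H^2)=1$ and $\E\tau(H^4)=2$, H\"older's inequality gives $\E\tau(H)\ge2^{-1/2}$. Hence
\[
\alpha=\frac{\E(\tr H)^2-1}{d^2-1}\ge\frac13 .
\]
Also $\E T_{Y,Y}=0$, because $\E[Y^\dagger OY]=\tau(O)1$. We apply Jensen's inequality twice, and then replace $(Y,Y')$ by $((Y+Y')/\sqrt2,(Y-Y')/\sqrt2)$, which has the same law:
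\[
\alpha\,\E\|T_{g,g}\|_{\rm op}\le\E\|T_{Y,Y}\|_{\rm op}\le\E\|T_{Y,Y}-T_{Y',Y'}\|_{\rm op}\le2\,\E\|T_{Y,Y'}\|_{\rm op}.
\]

Condition on $Y$. Then $T=T_{Y,Y'}$ is a centred Gaussian matrix with at most $d^2$ rows and columns. The noncommutative Khintchine inequality \cite[Theorem 4.1.1]{Tropp} states that
\[
\E\|T\|_{\rm op}\le C\sqrt{\log d}\,\max\bigl(\|\E\, T^*T\|_{\rm op},\|\E\, TT^*\|_{\rm op}\bigr)^{1/2}.
\]
For a fixed matrix $M$, the variable $\tau(MY')$ has variance $\|M\|^2/d^2$. Expanding in strings, we get
\[
\E\|TO\|^2\le k\,d^{-2}\|Y\|_{\rm op}^2\|O\|^2,\qquad
\E\|T^*M\|^2\le q^4d^{-2}\|Y\|_{\rm op}^2\|M\|^2 .
\]
As $k\ge q^4$ and $\E\|Y\|_{\rm op}\le C$, this proves \eqref{eq:norm}. \qed

\subsection{Proof of \eqref{eq:miss}}
We may assume that $L$ is large. Use the oriented lattice of Section \ref{sec:contours}, so that $\cX$ is a set of vertices of level $t-1$. Let $\Sigma$ be the set of vertices of level $-1$ with both outgoing bonds in $K_b$.

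The coordinates of $u$ are independently nonzero with probability $3/4$. At each of the levels $0,\dots,t-2$, a vertex with nonzero input has a fresh gate, so its output is uniform among the nonzero vectors. The support of such an output dominates that of a uniform vector. Hence $\cX$ dominates the set of vertices of level $t-1$ reached from $\Sigma$ in oriented bond percolation with parameter $3/4$.

The critical value of this model is at most $2/3$ \cite{Liggett}. Above the critical value one has \cite{Durrett}, for every finite set $A$ of vertices of one level,
\begin{equation}\label{eq:durrett}
\bbP(\text{no infinite open path starts in }A)\le Ce^{-c|A|}.
\end{equation}

Let $\Sigma^+$ be the part of $\Sigma$ in the top third of $I$, and let $y^+$ be the height of its centre. Consider the event that no open path from $\Sigma^+$ reaches level $t-1$ at a height $\ge y^+$, and the same event with $\le y^+$. They are decreasing, and they have equal probability by reflection. On their intersection, no infinite open path starts in $\Sigma^+$. By the Harris inequality and \eqref{eq:durrett}, each has probability at most $Ce^{-cL}$. The bottom third is treated in the same way. So, outside an event of probability $Ce^{-cL}$, there are two open paths from $\Sigma$ to level $t-1$, one ending above $B_0$ and one below it.

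By \eqref{eq:durrett} for the reversed lattice, outside an event of probability $Ce^{-c|B|}$ there is also an open path from level $-1$ to $B$. If it does not start in $\Sigma$, then by planarity it shares a vertex with one of the two paths above. In either case $B$ is reached from $\Sigma$. Since $|B|\le L$, \eqref{eq:miss} follows. \qed

\end{document}
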